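\documentclass{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\title{\bf A Characterisation of $G_2(K)$ and $PSp_4(K)$\\ without Inductive Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\zs}{^{\circ}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\vspace{1ex}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
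\newtheorem{fact}[lemma]{Fact}
\newtheorem{con}{Conjecture}

\begin{document}
\maketitle

\begin{abstract}
We recognise $\G_2(K)$ and $\PSp_4(K)$ among all simple groups of finite Morley rank from the connected centralizer of a single involution. Nothing is assumed about proper sections, bad fields are allowed, and $K$ may have any characteristic other than 2.
\end{abstract}

\section{Introduction}

According to the Cherlin--Zilber conjecture, infinite simple groups of finite Morley rank are algebraic. In odd type and Pr\"ufer 2-rank 2, Altseimer \cite{g2} proposed to identify them from the centralizer of an involution. Recall that $O(H)$ is the largest connected definable normal subgroup of $H$ without involutions, and that in a $K^*$-group all proper infinite definable simple sections are algebraic.

\begin{con}[\cite{g2}]
In a simple tame $K^*$-group $G$ of odd type and Pr\"ufer 2-rank $2$, the quotient $C_G(i)\zs/O(C_G(i))$ for an involution $i$ is $\GL_2(K)$, $\PSL_2(K)\times K^*$ or $\SL_2(K)*\SL_2(K)$. Accordingly $G$ is $\PSL_3(K)$, or $\PSp_4(K)$, or one of $\PSp_4(K)$ and $\G_2(K)$.
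\end{con}

The main theorem of \cite{g2}, which builds on \cite{psp}, identifies $G$ in the last two cases when $G$ is a $K^*$-group, interprets no bad field, and $\operatorname{char}K\neq2,3$. Burdges and Cherlin \cite{drafts} (see also \cite{survey}) allow bad fields and use a weaker inductive hypothesis on proper simple sections. They identify $\PSp_4$, and also $\G_2$ apart from a configuration in characteristic 3 whose finite analogue is excluded by character theory. We remove the inductive hypothesis altogether, along with the other two restrictions.

\begin{theorem}\label{main}
Let $G$ be a simple group of finite Morley rank and $K$ an algebraically closed field of characteristic not $2$. Suppose that $G$ has an involution $i$ for which
\begin{itemize}
\item[(i)] $C_G(i)\zs\cong\SL_2(K)*\SL_2(K)$, the two centres being identified, or
\item[(ii)] $C_G(i)\zs\cong\PSL_2(K)\times K^*$ and $O(C_G(i))=1$.
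\end{itemize}
Then $G\cong\PSp_4(K)$ or $G\cong\G_2(K)$.
\end{theorem}

Under the hypotheses of \cite{g2} the signalizer functor method gives $O(C_G(i))=1$, in characteristic 3 as well (\cite[Proposition 2]{g2}, \cite{emb}). So Theorem \ref{main} contains the main theorem of \cite{g2}. We do not prove that cores vanish in arbitrary simple groups, and we do not treat the case $\GL_2(K)$.

Without induction we know nothing about the normalizers of unipotent subgroups, so we do not construct a $BN$-pair. Instead we use Euler angles in a subgroup $\SO_3(K)$ to bound the rank of the group generated by two known subgroups, in the spirit of Borovoi's presentations of compact Lie groups \cite{borovoi}. As in \cite{g2}, and in \cite{fw} for finite groups, $\G_2$ is reached through $\SL_3$. In characteristic 3 we start from a single relation, given by a regular right-angled spherical pentagon, and deform it into a generic one.

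\section{Basic Results}

Our general reference is \cite{BN}. We write $C(X)$ and $N(X)$ for centralizers and normalizers in $G$, and $d(X)$ for the definable hull. Generic elements are generic over all parameters in use. Subgroups generated by connected definable subgroups are definable and connected.

\begin{fact}\label{tori}
Let $H$ be a connected group of finite Morley rank with no infinite elementary abelian $2$-subgroup.
\begin{itemize}
\item[(a)] The maximal $2$-tori of $H$ are conjugate, each generic element centralizes one, and each involution lies in one {\rm\cite{good,torsion}}.
\item[(b)] The centralizer of a maximal $2$-torus is connected {\rm\cite{AB}}. It has finite index in the normalizer, which controls fusion in the $2$-torus {\rm\cite{BN}}.
\item[(c)] A definable involutory automorphism of $H$ with finitely many fixed points inverts $H$ {\rm\cite{BN}}.
\end{itemize}
\end{fact}

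\begin{fact}\label{alg}
Let $K,K'$ be infinite fields definable in a structure of finite Morley rank.
\begin{itemize}
\item[(a)] A definable isomorphism $\PSL_2(K)\to\PSL_2(K')$ is induced, up to conjugation, by a definable field isomorphism. Definable groups of automorphisms of $\PSL_2(K)$ are inner {\rm\cite{BN}}.
\item[(b)] Proper definable subgroups of $\PSL_2(K)$ are solvable-by-finite {\rm\cite{poizat,MP}}.
\item[(c)] A perfect central extension of finite Morley rank of a quasisimple algebraic group over $K$ is a quotient of its simply connected cover {\rm\cite{AC}}.
\item[(d)] If $\operatorname{char}K>0$, each definable subgroup of $K^*$ is the definable hull of its torsion {\rm\cite{wagner,good}}. Hence $d(x)=K^*$ for generic $x$.
\item[(e)] $K$ has no infinite proper definable subfield. If $\operatorname{char}K=0$, then $K^+$ has no nontrivial proper definable subgroup {\rm\cite{BN}}.
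\end{itemize}
\end{fact}

Call two maximal tori of $\PSL_2(K)\cong\SO_3(K)$ {\it orthogonal} if their involutions generate a four-group. All ordered pairs of orthogonal tori are conjugate, and the four-group inverts the two tori independently. So any two algebraic isomorphisms from the tori of one such pair to those of another extend to an inner automorphism. By Fact \ref{alg}(b), no proper definable subgroup has infinite intersection with each of two orthogonal tori.

From now on $G$ is as in Theorem \ref{main}. In case (i), $C(i)\zs=L*M$, where $L\cong\SL_2(K)$ and $M\cong\SL_2(K')$ definably, for definable copies $K,K'$ of the given field. We may not assume that $K$ and $K'$ are definably isomorphic. In case (ii), $C(i)\zs=L\times Z$ with $L\cong\PSL_2(K)$ definably. Here $Z$ is connected and abelian, and its 2-torsion is a Pr\"ufer group contained in every infinite definable subgroup of $Z$. We use only these properties, and the isomorphisms we construct are definable. We may therefore assume that $G$ is sufficiently saturated. Put $f=\rk K$.

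The group $G$ has odd type. Otherwise $i$ would centralize an infinite elementary abelian subgroup of a Sylow 2-subgroup containing it.

The next lemma combines the square root argument of \cite{BBC} with a version of Thompson's order formula.

\begin{lemma}\label{pairs}
In a group of odd type, let $H$ be a connected definable subgroup normalized by an involution $x$.
\begin{itemize}
\item[(a)] Let $y\in x^H$. An involution $k\in d(xy)$ commutes with $x$ and $y$, and $xk,yk\in x^H$. If there is no such $k$, then $xy$ has a unique square root $s\in d(xy)$, and $x^s=y$.
\item[(b)] If $C_H(x)$ is disconnected, then $d(xy)$ contains an involution for generic $y\in x^H$. Moreover there is an involution $k\in C_H(x)$ with $xk\in x^H$ and
\[\rk H\le 2\rk C_H(x)+\rk C_H(k)-2\rk C_H(x,k).\]
\end{itemize}
\end{lemma}

\proof The group $d(xy)$ is inverted by $x$ and $y$, and is generated by $xy$ modulo squares. This gives (a).

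Suppose that $d(xx^h)$ has no involution for generic $h\in H$, and let $s$ be the square root of $xx^h$. Then $\zeta(h)=hs^{-1}$ lies in $C_H(x)$, and $\zeta(ch)=c\zeta(h)$ for $c\in C_H(x)$. The preimages of the cosets of $C_H(x)\zs$ are then disjoint generic subsets of $H$, so $C_H(x)$ is connected.

Thus in (b) independent generic $x,y$ in the class yield an involution $k\in d(xy)$, which is generic in its own $H$-class. As $C_H(x)$ has finitely many classes of involutions, $\rk(x,k)\le\rk H-\rk C_H(x,k)$, and similarly for $y$. Substitute this in $\rk(x,y)\le\rk(x,k)+\rk(y,k)-\rk(k)$, and interchange $x$ and $y$ if necessary. \eop

Call $x$ {\it isolated} (under $H$) if it commutes with no other element of $x^H$. Then $d(yy')$ has no involution for $y,y'\in x^H$, and $C_H(x)$ is connected. The {\it midpoint} $y\sqrt{yy'}\in x^H$ is symmetric in $y,y'$ and conjugates one to the other.

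By Fact \ref{tori}, $i$ lies in a maximal 2-torus. This has Pr\"ufer rank 2, and its centralizer $T$ is a maximal torus of $L*M$ in case (i), and the product of $Z$ with a maximal torus of $L$ in case (ii). Let $V$ be the four-subgroup of $T$. Put $W=N(T)/T\le\GL_2(\mathbb Z_2)$, and let $W_V$ be the kernel of its action on $V$.

\begin{lemma}\label{cases}
One of the following holds.
\begin{itemize}
\item[(A)] We are in case (i), $C(i)$ is connected, all involutions are conjugate, and $W/\{\pm1\}\cong\Sym_3$.
\item[(B)] $|C(i):C(i)\zs|=2$, $|W_V|=4$, and $W$ fixes an involution of $V$. In case (i) it fixes $i$, and in case (ii) it fixes the involution lying in neither $L$ nor $Z$.
\item[(C)] $i$ is isolated in $G$.
\end{itemize}
\end{lemma}

\proof A finite subgroup of $\GL_2(\mathbb Z_2)$ which is trivial modulo 2 is elementary abelian and diagonalizable over $\mathbb Z_2$. If $W_V$ is not scalar, $W$ permutes its two eigenlines, and so fixes the involution of $V$ lying in neither. Also $C(i)=C(i)\zs N_{C(i)}(T)$ by the Frattini argument. If $|W_V|=4$ this gives (B). Otherwise $W_V$ is induced by $C(i)\zs$, and $C(i)$ is connected. Then $i$ is isolated unless $W$ moves it, which can happen only in case (i) and gives (A). \eop

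We now describe how subgroups will be recognised. Let $X$ be $\SL_3(K)$, $\G_2(K)$, or $\SO_m(K)$ with $m=4,5$. Let $P,Q$ be closed connected subgroups with $PQP$ dense in $X$, where $P=\SO_{m-1}(K)$ in the orthogonal case. Let $\psi_P,\psi_Q$ be definable homomorphisms from $P,Q$ to $G$. Identify $P$ and $Q$ with the graphs of these maps, and put $\Gamma=\gen{P,Q}\le X\times G$.

\begin{lemma}\label{growth}
Let $p_1,p_2\in P$ and $q_1,q_2\in Q$ be independent and generic. If the element $p_1q_1p_2q_2$ of\/ $\Gamma$ has rank at most $\rk X$, then $\psi_P$ and $\psi_Q$ extend to a definable homomorphism $X\to G$.
\end{lemma}

\proof The element $g=p_1q_1p_2$ has rank at least $\rk X$. So $gq_2$ has the same rank as $g$ and is independent of $q_2$. Hence the right stabilizer of the type of $g$ contains $Q$. It also contains $P$, so $g$ is generic in $\Gamma$. Thus $\Gamma$ is a connected finite central extension of $X$, and is perfect. By Fact \ref{alg}(c), applied to each factor if $X=\SO_4(K)$, it is a quotient of the simply connected cover of $X$. The spin group does not split over $\SO_{m-1}(K)$, so $\Gamma\to X$ is an isomorphism in every case. \eop

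In $\SO_3(K)$ let $R$ and $R'$ be the stabilizers of the basis vectors $e_3$ and $e_1$, and let $n\in R$ send $e_1$ to $e_2$. If $g_{31}^2\ne1$, then $ge_1\in RR'e_2$. This gives the Euler decomposition
\begin{equation}\label{euler} g\in RR'nR'. \end{equation}

\begin{proposition}\label{recog}
Let $S\cong\SO_3(K)$ be a closed subgroup of $X$ with $R\le P$ and $R'\le Q$, and let $D=D_1D_2\le P\cap Q$ be closed subgroups. Assume that
\begin{itemize}
\item[(a)] $DRD$ is dense in $P$ and $DR'D$ is dense in $Q$;
\item[(b)] $R'$ normalizes $D_1$ and $R$ normalizes $D_2$;
\item[(c)] $\dim P+\dim Q+1-\dim(D_1\cap nDn^{-1})\le\dim X$.
\end{itemize}
Assume also that $\psi_P=\psi_Q$ on $D$, and that $\psi_P|_R$ and $\psi_Q|_{R'}$ extend to a homomorphism $S\to G$. Then $\psi_P$ and $\psi_Q$ extend to a definable homomorphism $X\to G$.
\end{proposition}

\proof We compute in $\Gamma$. By (a) and (b), $p_1q_1p_2q_2\in Pr'DrQ=Pr'rQ$ for a generic pair $(r',r)\in R'\times R$. By (\ref{euler}) it lies in $PR'nQ$. Each double coset $Pr''nQ$ with $r''\in R'$ has rank at most $\rk P+\rk Q-\rk(D_1\cap nDn^{-1})$. Now apply (c) and Lemma \ref{growth}. \eop

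Conditions (a)--(c) hold in the following cases. Superscripts list the coordinates on which a subgroup acts.
\[\begin{array}{c|cccccc}
X&P&Q&R&R'&D_1&D_2\\ \hline
\SL_3&S(\GL^{12}\times\GL^3)&S(\GL^1\times\GL^{23})&\SO^{12}&\SO^{23}&Z(Q)&Z(P)\\
\SO_4&\SO^{123}&\SO^{12}\times\SO^{34}&\SO^{23}&\SO^{34}&\SO^{12}&1\\
\SO_5&\SO^{1234}&\SO^{123}\times\SO^{45}&\SO^{34}&\SO^{45}&\SO^{123}&1
\end{array}\]

\section{A characterization of $\G_2(K)$}

\begin{theorem}\label{thmA}
In case (A), $G\cong\G_2(K)$.
\end{theorem}

Assume (A). Conjugation gives a well-defined decomposition $C(v)=L_v*M_v$ for each involution $v$, with algebraic structures over $K$ and $K'$ on the factors. The {\it projections} of $C(v)$ are its maps to $L_v/\gen v$ and $M_v/\gen v$. The group $G$ is transitive on ordered pairs $(v,u)$ of distinct commuting involutions. For such a pair, $R(v,u)=C_{L_v}(u)$ is a maximal torus of $L_v$.

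Let $\rho\in W$ have order 3. It permutes the involutions $v_1,v_2,v_3$ of $V$ cyclically. Write $L_k,M_k$ for $L_{v_k},M_{v_k}$. Choose an involution $w\in C(V)\setminus T$; it inverts $T$. Put
\[S=\gen{R(v_1,w),R(v_2,w)}\le C(w).\]

\begin{lemma}\label{diag}
If $w\notin S$, both projections of $C(w)$ restrict to isomorphisms on $S$.
\end{lemma}

\proof Under either projection the two generating tori have nontrivial, hence infinite, images in orthogonal tori. So $S$ maps onto both factors. Then $S\cap L_w$ and $S\cap M_w$ are normal in $L_w$ and $M_w$. They do not contain $w$, so they are trivial. \eop

\begin{lemma}\label{amalgam}
After interchanging $L$ and $M$ if necessary, the following hold.
\begin{itemize}
\item[(a)] Either $w\notin S$, or $K$ and $K'$ have characteristic $3$.
\item[(b)] Both projections of $C(u)$ map $R(v,u)$ isomorphically onto a maximal torus, and the first does so algebraically.
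\item[(c)] For $P,Q\le\SL_3(K)$ as in the table there are definable isomorphisms $\psi_P:P\to L_1T$ and $\psi_Q:Q\to L_2T$ which agree on $P\cap Q$, map it onto $T$, and carry the inverse-transpose automorphism to $w$.
\end{itemize}
\end{lemma}

\proof Let $s\in W$ be the reflection induced by $L_1$. It inverts $\rho$. We first prove (a), together with $L_1\cap L_2=1$ and $\rk K'=f$.

Suppose that $\rho$ fixes some $t\ne1$ in $T$. It fixes no involution, so $1\neq t^2=(tt^s)(tt^{-s})$. These two factors are fixed by $\rho$ and lie in $M_1$ and $L_1$ respectively. We may therefore assume that $t\in M_1$. Then $t$ centralizes $L_1$ and $L_2$, but not $w$. So $w\notin S$. Lemma \ref{diag} gives $\rk K'=f$ and $L_1\cap L_w=1$, whence $L_1\cap L_2=1$.

Suppose instead that $C_T(\rho)=1$. Then $T$ has no element of order 3, so the characteristic is 3. The group $L_1\cap L_2\le T$ is inverted by $s$ and by another conjugate of $s$ under $\gen\rho$. So it is fixed by $\rho$ and is trivial. Thus $T\cap L_2$ embeds in $T/(T\cap L_1)$, and $f\le\rk K'$. By symmetry equality holds.

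Let $h_1:K^*\to T\cap L_1$ be a coroot and put $h_{k+1}=\rho h_k$. In additive notation $sh_1=-h_1$ and $sh_2=-h_3$. So $h_1+h_2+h_3$ is inverted by $s$ and fixed by $\rho$. Its image therefore lies in $L_1\cap L_2=1$, and $h_2-sh_2=-h_1$. This says that the root of $T$ on $L_1$ takes the value $x^{-1}$ on $h_2(x)$. The same holds with 1 and 2 interchanged. By rank, $T=h_1(K^*)\times h_2(K^*)$. This proves (b) and gives the isomorphisms in (c). As $w$ inverts $T$, we can adjust them by diagonal automorphisms of $L_1$ and $L_2$ so that $w$ acts as stated. \eop

\begin{proposition}\label{sl3}
The maps $\psi_P,\psi_Q$ extend to a definable isomorphism from $\SL_3(K)$ onto $H=\gen{L_1,L_2}$, and $w\notin S$.
\end{proposition}

\proof It suffices to extend them to a homomorphism. This is injective on the diagonal torus, hence injective, and then $S\cong\SO_3(K)$ has trivial centre and cannot contain $w$. If $w\notin S$, Lemmas \ref{diag} and \ref{amalgam}(b) allow us to apply Proposition \ref{recog}. So assume that the characteristic is 3. We identify $\SL_3(K)$ with $\PGL_3(K)$ as abstract groups, and fix $\omega\in\mathbb F_9$ with $\omega^2=-1$.

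\medskip\noindent{\it Step 1: paths.} Let $F$ be the free product of $P$ and $Q$ amalgamated over $P\cap Q$. The natural maps $\pi:F\to\SL_3(K)$ and $\psi:F\to G$ commute with the action of $w$, and $(\pi,\psi)$ maps $F$ onto $\Gamma$. The group $F\gen w$ acts on the tree with vertices $gP$ and $gQ$ ($g\in F$). For a vertex $x$, the map $\psi$ is injective on the stabilizer $F_x$, and $\pi$ maps $F_x$ isomorphically onto the centralizer of an idempotent matrix $e_x$ of rank one. The neighbours of $x$ correspond bijectively to the rank one idempotents orthogonal to $e_x$. Put $\lambda(x,y)=\tr(e_xe_y)$.

A path $(x_0,x_1,x_2,x_3)$ with $x_0\in F/P$ has {\it type} $(a,b)=(\lambda(x_0,x_2),\lambda(x_1,x_3))$. We consider types for which $a$, $b$ and $c=(1-a)(1-b)$ differ from 0 and 1. The group $F$ is transitive on paths of such a type: it is transitive on edges, the diagonal torus is transitive on the choices of $x_2$, and $Z(Q)$ on those of $x_3$. So we may take the path to be
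\[(P,\ Q,\ r'P,\ r'rQ),\qquad r'\in R',\ r\in R,\quad\cos^2r'=a,\ \cos^2r=b.\]
It is fixed by $w$, and $e_{x_k}=y_ky_k^{\top}$ for unit vectors $y_k$. We have $\lambda(x_0,x_3)=c$. Let $y_4$ be a unit vector orthogonal to $y_0$ and $y_3$. Then
\[p:=(y_2\cdot y_4)^2=\frac{(1-a)b}{1-c},\qquad q:=(y_1\cdot y_4)^2=\frac{a(1-b)}{1-c},\]
and $p,q\ne0,1$. The common centralizer of $e_{x_0}$ and $e_{x_3}$ in $\PGL_3(K)$ consists of the elements $1+(\theta-1)y_4y_4^\top$ with $\theta\in K^*$. Let $z_{x_0}(\theta)\in F_{x_0}$ and $z_{x_3}(\theta)\in F_{x_3}$ be their lifts. For $\varepsilon=\pm1$, call the type {\it $\varepsilon$-closed} if
\[\psi(z_{x_0}(\theta))=\psi(z_{x_3}(\theta^\varepsilon))\quad\text{for all }\theta\in K^*.\]

\noindent{\it Step 2: the type $(\omega,\omega)$ is $\varepsilon$-closed for some $\varepsilon$.} Here $c=p=q=\omega$, so $y_0,\dots,y_4$ form a regular pentagon. By (\ref{euler}) we have in $\SO_3(K)$
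\begin{equation}\label{pent} r'r=r_1r_1'nr_2',\qquad r_1\in R,\quad r_1',r_2'\in R'.\end{equation}
The entries in positions $31$, $11$ and $33$ give $\sin^2r_1'=\omega$ and $\sin^2r_1=\cos^2r_2'=1-\omega$. So an eigenvalue $\xi\neq1$ of any of $r,r',r_1,r_1',r_2'$ satisfies $\xi^2+\xi^{-2}=\pm(1+\omega)$. Since $1+\omega$ is a root of $t^2+t-1$, one of $\pm\xi^2$ is a fifth root of unity. Hence all six factors in (\ref{pent}) have order dividing 20.

By Lemma \ref{amalgam}(b), the images of these factors satisfy (\ref{pent}) in $L_w/\gen w$. The pairs $(v_1,w)$ and $(v_2,w)$ are conjugate. So the maps from $R$ and $R'$ onto two orthogonal tori of $M_w/\gen w$ are given, in suitable coordinates, by the same group isomorphism $K^*\to K'^*$. Now $(\mathbb Z/20\mathbb Z)^*$ is generated by $3$ and $-1$. Hence on the 20th roots of unity this isomorphism agrees, up to inversion, with an isomorphism of the algebraic closures of the prime fields. It follows that (\ref{pent}) holds in $M_w/\gen w$ too. Thus $\psi(r'r)=w^j\psi(r_1r_1'nr_2')$ for some $j$.

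For $t\in Z(Q)$ consider
\[r_1tr_1^{-1}\in F_{x_0}\qquad\text{and}\qquad(r'r)(nr_2')^{-1}t(nr_2')(r'r)^{-1}\in F_{x_3}.\]
These have the same image under $\pi$. So they are $z_{x_0}(\theta)$ and $z_{x_3}(\theta)$, and every $\theta$ occurs. Their images under $\psi$ are conjugate by $w^j$, and $w$ inverts the first. We can take $\varepsilon=(-1)^j$.

\medskip\noindent{\it Step 3: twisting a path.} Let $(a,b)$ be $\varepsilon$-closed. Put $\theta'=\theta^\varepsilon$, $u=z_{x_0}(\theta)$ and $u'=z_{x_3}(\theta')$, so that $k=uu'^{-1}\in\ker\psi$. The paths
\[\mathcal A=(x_2,x_1,x_0,ux_1),\qquad\mathcal B=(x_2,x_3,u'x_2,u'x_1)\]
have types $(a,b')$ and $(a',b)$, where
\[b'=1+q(1-q)(\theta+\theta^{-1}-2),\qquad a'=1+p(1-p)(\theta+\theta^{-1}-2).\]
Assume that $\theta\neq1$ and that the following are defined and nonzero:
\[\mu=-\frac{(1-q)\theta+q}{1-q+q\theta},\qquad\mu'=-\frac{(1-p)\theta'+p}{1-p+p\theta'}.\]

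An $F$-conjugate of $w$ acts on the idempotents as adjunction for a symmetric bilinear form. If it fixes a vertex $x$, it fixes those neighbours of $x$ whose idempotents are self-adjoint. Conjugating it by $Z(F_x)$ rescales the form on the image of $e_x$ by an arbitrary factor.

Let $B$ be the standard form rescaled by $\mu$ on $Ky_1$. The vector of $e_{ux_1}$ is $y_1+(\theta-1)(y_1\cdot y_4)y_4$, and its covector is given by the same expression with $\theta^{-1}$. So $e_{ux_1}$ is self-adjoint for $B$, because
\[\mu\,\frac{1+(\theta-1)q}{\theta-1}=\frac{1+(\theta^{-1}-1)q}{\theta^{-1}-1}.\]
Thus $B$ is the form of a conjugate $\sigma$ of $w$ fixing $\mathcal A$. In the same way, rescaling the standard form by $1/\mu'$ on $Ky_2$ gives a conjugate of $w$ fixing $u'^{-1}\mathcal B$. Transporting it by $u'$, we get $\sigma'$ fixing $\mathcal B$. The transported form has determinant $\theta'^{-2}/\mu'$, value 1 on $y_3$, and value
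\[(1-p+p\theta'^{-1})^2/\mu'+p(1-p)(\theta'^{-1}-1)^2=-\theta'^{-1}\]
on $y_2$. Let $B'$ be $-\theta'$ times this form.

As matrices, $B$ and $B'$ both fix $y_2$. On the plane $y_2^\perp$, the eigenvalues of $B$ are $\mu$ (on $y_1$) and 1, and those of $B'$ are $-\theta'$ (on $y_3$) and $1/\mu'$. The element $g=\sigma\sigma'\in F_{x_2}$ is represented by $B^{-1}B'$. Since $(y_1\cdot y_3)^2=b$, on this plane it has
\begin{equation}\label{dettr}
\det=-\frac{\theta'}{\mu\mu'},\qquad
\tr=b\Big(\frac1{\mu'}-\frac{\theta'}{\mu}\Big)+(1-b)\Big(\frac1{\mu\mu'}-\theta'\Big).
\end{equation}
Finally, $g'=\sigma k\sigma'k^{-1}$ lies in $F_{ux_1}$, and $\psi(g')=\psi(g)$.

\medskip\noindent{\it Step 4: the type $(\omega,\omega)$ is $1$-closed.} Otherwise apply Step 3 with $\varepsilon=-1$ and $\theta=\omega$. Then $\theta'=-\omega$, $\mu=1/\mu'=-1-\omega$ and $b'=\omega-1$. By (\ref{dettr}), $g$ has characteristic polynomial $t^2+t+\omega$ on $y_2^\perp$. Its discriminant $1-\omega$ is not a square in $\mathbb F_9$. So $g^{10}$ acts on the plane as the scalar $\omega$, and $g^{20}$ is the central involution of $F_{x_2}$.

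This involution lies in $F_{x_1}$, and $\psi(g^{20})=\psi(g'^{20})$. So $\psi(g^{20})$ centralizes the images of $Z(F_{x_1})$ and $Z(F_{ux_1})$. As $b'\ne0,1$, these two tori generate a subgroup of $F_{x_0}\cong\GL_2(K)$ containing $\SL_2(K)$. Hence the central involutions of $F_{x_0}$ and $F_{x_2}$ commute in $G$, and therefore in $F_{x_1}$. This contradicts $a\ne0,1$.

\medskip\noindent{\it Step 5: generic types are $1$-closed.} Let $(a,b)$ be 1-closed and apply Step 3 with $\theta$ generic. Now $\pi(k)=1$ as well, so $\pi(g)=\pi(g')$. With reference to the path $\mathcal A$ we therefore have $g=z_{x_2}(\eta)$ and $g'=z_{ux_1}(\eta)$, where $\eta=-\theta/(\mu\mu')$ by (\ref{dettr}). This is a nonzero rational function of $\theta$ vanishing at 0, so $\eta$ is generic in $K^*$. The definable homomorphisms $\psi z_{x_2}$ and $\psi z_{ux_1}$ agree at $\eta$, and hence everywhere by Fact \ref{alg}(d). So $(a,b')$ is 1-closed. So is $(a',b)$, since $k$ is trivial in $\Gamma$ and carries the last vertex of $\mathcal B$ to that of $\mathcal A$.

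Thus either coordinate of a 1-closed type can be replaced by a generic one. Starting from $(\omega,\omega)$, we find that generic types are 1-closed.

\medskip\noindent{\it Step 6: the rank.} Let $\delta(a,b)$ be the double coset $Pr'rQ$ in $\Gamma$, and take $(a,b,\theta)$ generic. By Step 5, the subgroup $P\cap(r'r)Q(r'r)^{-1}$ of $\Gamma$ has rank at least $f$. So the set $\delta(a,b)$ has rank at most $7f$. Moreover $\delta(a,b')=\delta(a',b)$. The pairs $(a,b')$ and $(a',b)$ have rank $2f$ each and $3f$ together. The canonical parameter of this double coset is definable from either pair, so it has rank at most $f$. Therefore $p_1q_1p_2q_2$ has rank at most $8f$, and Lemma \ref{growth} applies. \eop

\begin{proposition}\label{g2sub}
$G_0=\gen{H,C(v_1)}$ is definably isomorphic to $\G_2(K)$.
\end{proposition}

\proof By Lemma \ref{diag}, $S$ defines an isomorphism $L_w/\gen w\to M_w/\gen w$. Use it to identify $K'$ with $K$. Each $C(u)$ thereby becomes an algebraic group $\SO_4(K)$. By Lemma \ref{amalgam}(b), $R(v,u)$ is an algebraic subtorus of $C(u)$ on which both projections are algebraic isomorphisms. The maximal torus $C(u,v)\zs=\SO_2\times\SO_2$ has just two such subtori, namely its two factors, and $R(v,u)$ is the one containing $v$.

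The same description holds in $X=\G_2(K)$, where we take $L$ to be the long root factor and mark corresponding objects with a star. Put $P=H^*$, $Q=C_X(v_1^*)$ and $D=L_1^*T^*$. Proposition \ref{sl3} gives an isomorphism $\psi_P:P\to H$ carrying the action of $w^*$ to that of $w$. Its restriction to $D$ is algebraic as a map into $C(v_1)$. Extending the induced map $T^*\cap M_1^*\to T\cap M_1$ to $M_1^*$, we obtain an algebraic isomorphism $\psi_Q:Q\to C(v_1)$ which agrees with $\psi_P$ on $D$. Since $\psi_Q(w^*)$ and $w$ act alike on $L_1T$, we have $\psi_Q(w^*)\in w(T\cap M_1)$. After conjugation by an element of $T\cap M_1$ we may assume that $\psi_Q(w^*)=w$.

Take $R=R(v_2^*,w^*)\le P$ and $R'=R(v_1^*w^*,w^*)=R(v_1^*w^*,v_1^*)\le Q$. These map algebraically onto $R(v_2,w)$ and $R(v_1w,w)$. Apply Lemma \ref{diag} and Proposition \ref{sl3} to the four-group $\gen{v_2,v_1w}$ in place of $V$. They show that, in $G$ as in $X$, the two tori generate a group $\SO_3(K)$ in which they are orthogonal. So the maps on $R$ and $R'$ extend to $\gen{R,R'}$.

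It remains to check the conditions on $X$ in Proposition \ref{recog}. The space $X/P$ is the quadric of unit vectors in the 7-dimensional module. The generic $P$-orbits on it are the level sets of the inner product with the base vector, and this function is not constant on the $Q$-orbit of that vector. So $PQP$ is dense. The set $DRD$ is dense in $\SL_3(K)$. Also $DR'D$ is dense in $Q$, because $D$ and $R'$ map onto orthogonal tori of $Q/L_1^*$. Condition (b) holds with $D_1=L_1^*$ and $D_2=C_{T^*}(L_2^*)$. Finally $n$ normalizes $T^*$, so (c) follows from $8+6+1-1=14$. \eop

\noindent{\it Proof of Theorem \ref{thmA}.} We count involutions in cosets, following Bender \cite{bender}. The group $G_0$ contains the centralizer of each of its involutions. Suppose that $G_0<G$. The involutions outside $G_0$ form a set of rank $\rk G-6f$, while the coset space of $H$ has rank $\rk G-8f$. So two of them lie in one coset, and some involution $k\notin G_0$ inverts an element $y\ne1$ of $H$.

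Some nontrivial power $y'$ of $y$ commutes with an involution $v\in G_0$. This is clear if $y$ is central in $H$ or has noncentral semisimple part. Otherwise $y$ or $y^3$ is a nontrivial unipotent element. It is then a transvection, or is conjugate into $S\le C(w)$.

An involution of $d(vk)$ would lie in $C(v)\le G_0$ and force $k\in G_0$. So $v$ and $k$ are conjugate under $d(vk)$, which normalizes $C(y')$. Thus $k$ both centralizes and inverts $y'$. Then $y'$ is an involution and $k\in C(y')\le G_0$, a contradiction. \eop

\section{A characterization of $\PSp_4(K)$}

\begin{theorem}\label{thmB}
In case (B), $G\cong\SO_5(K)\cong\PSp_4(K)$.
\end{theorem}

Assume (B). Since $C(i)$ is disconnected, $i$ is not isolated.

\begin{proposition}\label{five}
There is an elementary abelian subgroup $E$ of order $16$, generated by involutions $i_1,\dots,i_5$ with product $1$, such that:
\begin{itemize}
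\item[(a)] $N(E)$ induces $\Sym_5$ on the $i_a$, and $i_1$ is not conjugate to $i_1i_2$;
\item[(b)] $C(i_4,i_5)=C(i_4,i_5)\zs\times\gen{i_4,i_5}$, where the first factor is $\PSL_2(K)$ and contains $\gen{i_1i_2,i_2i_3}$;
\item[(c)] $C(i_3,i_4i_5)=TE$ has rank $2f$, and its involutions are conjugate under $T$ into $E$.
\end{itemize}
\end{proposition}

\proof {\it Case (i).} The eigenlines of $W_V$ contain different involutions, whereas $T\cap L$ and $T\cap M$ both contain $i$. So an element $u\in C(i)\setminus C(i)\zs$ interchanges $L$ and $M$. Use it to identify $K'$ with $K$. Then $C(i)\zs=\SO_4(K)$, and we may choose $u$ to act as a reflection, so that $u^2\in\gen i$. No element of $\Or_4(K)\setminus\SO_4(K)$ has square $-1$. Hence if $u^2=i$, all involutions of $C(i)$ would lie in $C(i)\zs$, and $i$ would be isolated. So $C(i)\cong\Or_4(K)$, and $i$ has a conjugate in $C(i)\setminus C(i)\zs$. Applying the automorphism $g\mapsto\det(g)g$ if necessary, we may assume that this conjugate is the negative of a reflection.

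Let $E$ be the diagonal subgroup, $i_1,\dots,i_4$ the negatives of its reflections, and $i_5=i$. The elementary abelian subgroups of order 16 in $C(i)$ are conjugate. So $N(E)/E$ is transitive on $i^G\cap E$, with stabilizer $\Sym_4$. This set has 5 or 9 elements, and $9\cdot24$ does not divide $|\GL_4(2)|$. This proves (a). Statements (b) and (c) can now be read off in $\Or_4(K)$, after replacing $T$ by a conjugate.

\medskip{\it Case (ii).} Write $z=i$. Let $T_1=T\cap L$, and let $U=\gen{a,u}$ be a four-subgroup of $L$ with $a\in T_1$. By Lemma \ref{cases}, $za\notin z^G$. By Fact \ref{alg}(a), $C(z)=L\times\hat Z$ with $|\hat Z:Z|=2$. The elements of $\hat Z\setminus Z$ invert the 2-torsion of $Z$. They thus have finite centralizer in $Z$, and invert $Z$.

The involution $z$ has a conjugate in $C(z)\setminus C(z)\zs$. Indeed, otherwise some $g\in N(T)$ interchanges $z$ and $a$, and then $u^g$ is such a conjugate. So there is an involution $r\in\hat Z\setminus Z$. Put $E=U\times\gen{z,r}$. Then $C(V)=TE$, and the involutions of $TE$ are conjugate under $T$ into $E$. If $a\in z^G$, then $T_1=[T,u]$ and $Z=[T,r]$ are conjugate in $N(T)$.

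As before, $N(E)/E$ is transitive on $\Omega=z^G\cap E$. The stabilizer of $z$ has order 12. Its orbits on involutions are represented by $z,a,za,r,ra$ and have lengths $1,3,3,2,6$. So $|\Omega|\in\{3,6,7,9,10,12\}$. The value 9 is excluded by the order of $\GL_4(2)$. The value 7 is excluded because a group of order 84 has a normal Sylow 7-subgroup, whose normalizer in $\GL_4(2)$ has order 21. If $|\Omega|=12$, the other three involutions have product $z$, and $N(E)$ would fix $z$. If $|\Omega|=10$, then $N(E)/E$ has order 120, and the five involutions $zu,zau,za,r,rz$ outside $\Omega$ satisfy (a)--(c).

It remains to exclude $|\Omega|=3$ and $|\Omega|=6$. Here $r\in\Omega$ and $ra\notin\Omega$. For $x\in z^G$ write $C(x)=L_x\times\hat Z_x$. Every involution $k\in\hat Z_x$ lies in $z^G$ and has $L_k=L_x$. Take independent generic $x,y\in z^G$ and, by Lemma \ref{pairs}, an involution $k\in d(xy)$. As $xk\in z^G$, either $k\in\hat Z_x$, or $xk\in L_x$ and $k$ is conjugate to $za$. The same alternative holds for $y$. In the first case $L_x=L_k=L_y$, which makes $L$ normal in $G$. So the second case holds, $|\Omega|=6$, and $x,y\in C(k)\zs$.

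We claim that $H=C(za)\zs$ equals $T$. Each $z'\in z^H$ satisfies $z'\in z^G$ and $z'za\in z^G$. The only such elements of $TE$ are $z$ and $a$. If $a\in z^H$, some $g\in N_H(T)$ interchanges $z$ and $a$. Then $[g,u]\in urT$, so $ur\in H$. By Fact \ref{tori}(a), $ur$ is conjugate in $H$ to $z$ or $a$, although $ur\notin\Omega$. Hence $z^H\cap TE=\{z\}$, and $z$ is isolated under $H$.

The group $N(E)$ permutes the two four-groups $U$ and $\gen{z,r}$. So the pairs $(u,za)$ and $(ua,za)$ are conjugate under $N(E)$ to $(z,ra)$, whose centralizer is $T_1E$. Their centralizers contain $Z$, and therefore both equal $ZE$. Now let $p\in z^H$. The midpoint of $p$ and $p^u$ lies in $C(u,za)$, so it is $z$. Thus $p\in C(uz,za)=C(ua,za)$, and $p=z$. This proves that $H=T$.

It follows that independent generic elements of $z^G$ commute. But $Z(G)$ is an intersection of finitely many groups $C(x)$ with $x\in z^G$. It would then contain an element of $z^G$, which is absurd. \eop

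\noindent{\it Proof of Theorem \ref{thmB}.} For $\{a,b,c,d,e\}=\{1,\dots,5\}$ put $S_{abc}=C(i_d,i_e)\zs$ and $R_{ab}=C(i_c,i_d,i_e)\zs$. By Fact \ref{alg}(a), conjugation under $N(E)$ gives each $S_{abc}$ a well-defined algebraic structure, in which $R_{ab}$ and $R_{bc}$ are orthogonal tori. By Proposition \ref{five}(c), $R_{ab}$ commutes with $R_{cd}$. An element of order 4 in $R_{cd}$ conjugates $S_{abc}$ to $S_{abd}$, so these two groups induce the same algebraic structure on $R_{ab}$.

Choose algebraic isomorphisms $\SO^{a,a+1}\to R_{a,a+1}$ for $1\le a\le4$. Any two consecutive ones extend to $\SO_3(K)$. Proposition \ref{recog}, applied first to $\SO_4$ and then to $\SO_5$, gives a subgroup $G_0\cong\SO_5(K)$. It has $E$ as diagonal subgroup and $T=R_{12}R_{45}$ as a maximal torus. Since $|W|\le8$, we have $N(T)\le G_0$. We now apply Lemma \ref{pairs}(b) three times.

First take $H=C(i_5)\zs$ and $x=i_4$. The group $C_H(x)$ contains $i_5$, so it is disconnected. Conjugating under $S_{123}$, we may assume that $xk\in E$, and then that $xk=i_3$. Proposition \ref{five} gives $\rk H\le6f+2f-2f$. So $H\le G_0$, and by the Frattini argument $C(i_5)=C_{G_0}(i_5)\cong\Or_4(K)$.

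Next take $H=C(i_4i_5)\zs$ and $x=i_3$. The group $C_H(x)$ contains $i_2i_3\notin T$, so it is disconnected. We may again assume that $xk\in E$. Since $xk\cdot i_4i_5$ is conjugate to $i_3i_4i_5=i_1i_2$, the element $xk$ is $i_1$ or $i_2$. In either case $\rk H\le4f+2f-2f$.

Finally take $H=G$ and $x=i_5$. We may assume that $xk=i_4$, and obtain $\rk G\le12f+4f-6f=\rk G_0$. Hence $G=G_0$. \eop

\section{Proof of Theorem \ref{main}}

It remains to exclude case (C). Assume that $z=i$ is isolated, so that $C=C(z)$ is connected. In case (i) put $Z=1$. In case (ii) let $Z_*$ be the smallest infinite definable subgroup of $Z$. For a connected $z$-invariant definable group $X$ put $X^-=z\,z^X$. The elements of $X^-$ have no involutions in their definable hulls, and $s\mapsto z^s$ is a bijection $X^-\to z^X$. A connected subgroup inverted by $z$ is 2-divisible, and so lies in $X^-$.

In the next lemma $X$ is a connected definable section of $G$ in which $z$ is an involution. Related results on Frobenius groups and quasi-Frobenius pairs are in \cite{CT,ACD}.

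\begin{lemma}\label{flat}
\begin{itemize}
\item[(a)] Let $A\le X$ be connected and inverted by $z$, with $C_X(y)\zs=A$ for generic $y\in A$. Then $N_X(A)\zs>A$.
\item[(b)] In case (ii), suppose that $Z$ embeds naturally in $X$. If a generic element of $X^-$ lies in a connected $Z_*$-invariant subgroup inverted by $z$, then $X^-$ is an abelian normal subgroup of $X$.
\item[(c)] The condition in (b) holds if $C_X(z)=Z$.
\end{itemize}
\end{lemma}

\proof (a) A generic $y\in A$ lies in only one conjugate of $A$. If $N_X(A)\zs=A$, these conjugates cover $X$ generically. By Fact \ref{tori}(a), $C_X(y)\zs=A$ then contains an involution, which is impossible.

(b) For $b\in Z_*$ and $x=z^g$ put $b_x=b^g$. If $b$ is generic, then $x$ is the only involution of $d(b_x)$. So for generic $(b,x)$ the type $\mathfrak q$ of $b_x$ has rank $\rk Z_*+\rk z^X$. Let $b,b'\in Z_*$ and $y\in z^X$ be independent and generic, and let $A\ni zy$ be as in the hypothesis. Then $b_zb'_y\in bb'A$. Since $z\in d(bb')$, the group $C_A(bb')$ is trivial, and $bb'A$ is a single $A$-class. Hence $b_zb'_y=(bb')_x$ for some $x$.

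Thus the product of independent realizations of $\mathfrak q$ realizes $\mathfrak q$. So $\mathfrak q$ is the generic type of a connected normal subgroup $X_0$. The generic homomorphism $b_x\mapsto b$ extends to an $X$-invariant retraction $X_0\to Z_*$. Its kernel is connected, has rank $\rk z^X$, and contains $X^-$. Therefore $z$ has finite centralizer in the kernel and inverts it, and the kernel is $X^-$.

(c) For $1\ne y\in X^-$ the group $C_Z(y)$ is finite, as it does not contain $z$. So $z$ inverts $C_X(y)\zs$. Let $1\ne a\in X^-$ and $A_0=C_X(a)\zs$. Then $A_0\neq1$, since otherwise the class of $a$ would be generic, contrary to Fact \ref{tori}(a). The group $A=C_X(A_0)\zs$ is inverted by $z$ and is the connected centralizer of each of its nontrivial elements. By (a), $N=N_X(A)\zs$ is larger than $A$, hence not abelian. So $N\cap Z$ is infinite and $Z_*\le N$. As $a$ normalizes $A$, we get $a^2=[z,a]\in N$. Hence $d(a)\le N$ and $a\in[z,N]$. This last group is connected and centralizes $A$, so $a\in A$. \eop

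Fix an elementary abelian subgroup $E\le C$ of order 8. It contains $z$. Let $U_0,\dots,U_3$ be the complements to $\gen z$ in $E$. In case (i), $N_C(E)$ induces $\Sym_4$ on them. In case (ii) we take $U_0\le L$, and $N_C(E)$ induces $\Sym_3$ on the others. Let $v_{kl}$ be the involution of $U_k\cap U_l$, and put
\[H_{kl}=C(v_{kl})\zs,\qquad T_{kl}=C(z,v_{kl})\zs,\qquad Y_k=(C(U_k)\zs)^-.\]
Complementary pairs of indices give the same group $T_{kl}$, so there are three of these tori. Since $C(E)\zs=Z$, each $Y_k$ is a connected abelian group, by Fact \ref{tori}(c) or Lemma \ref{flat}(c). A connected $E$-invariant subgroup inverted by $z$ is the product of its intersections with the $Y_k$. Put $m_k=\rk Y_k$.

\begin{lemma}\label{axes}
\begin{itemize}
\item[(a)] The map $(y,y')\mapsto z^{yy'}$ is a bijection $Y_l\times Y_k\to z^{H_{kl}}$. Moreover $H_{kl}=T_{kl}\gen{Y_k,Y_l}$ and $G=\gen{Y_0,\dots,Y_3}$.
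\item[(b)] If $X$ is an $E$-invariant definable subgroup and $X\cap T_{kl}$ is finite, then $(X\cap Y_k)\zs$ and $(X\cap Y_l)\zs$ commute.
\end{itemize}
\end{lemma}

\proof Let $X$ be connected and $E$-invariant, and let $u\in E$. For $p\in z^X$ the midpoint of $p$ and $p^u$ is fixed by $u$. So it is $z^s$ for a unique $s\in X^-\cap C(u)$. The midpoint is $z$ exactly when $uz$ fixes $p$. Hence $(s',s)\mapsto z^{s's}$ is a bijection
\[(X^-\cap C(uz))\times(X^-\cap C(u))\to z^X.\]
In particular $X^-\cap C(u)=z\,z^{C_X(u)}$ has degree 1, so it equals $(C_X(u)\zs)^-$. Apply this to $G$ and then to the groups $H_{kl}$. We get the assertions on $H_{kl}$, and we see that $\gen{Y_0,\dots,Y_3}$ is transitive on $z^G$. This group therefore contains $G^-$, and so equals $G$. In (b), $z$ inverts $C_X(v_{kl})\zs$ by Fact \ref{tori}(c). \eop

\begin{lemma}\label{start}
Suppose that $Y_k,Y_l\ne1$ and that a generic $y\in Y_l$ has finite centralizer in $T_{kl}$. Then $C_{Y_k}(Y_l)$ is infinite. In case (i) the same holds in the quotient of $H_{kl}$ by a connected $E$-invariant central subgroup not containing $z$.
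\end{lemma}

\proof Write $H$ and $T$ for $H_{kl}$ and $T_{kl}$, or for their quotients. The group $C_H(y)\zs$ is $E$-invariant and inverted by $z$. If the assertion fails, it equals $Y_l$. An involution $u\in U_l\setminus U_k$ centralizes $Y_l$ and inverts $T/Z$. So $[N_T(Y_l)\zs,u]$ centralizes $Y_l$ and is trivial, whence $N_T(Y_l)\zs=Z$. In case (i) it follows that $N_H(Y_l)\zs$ is abelian and equal to $Y_l$. This contradicts Lemma \ref{flat}(a).

In case (ii) the $T$-conjugates of $Y_l$ are $Z$-invariant and cover a subset of $H^-$ of rank $m_l+f$. If $m_k\le f$, this subset is generic, and $H^-$ is abelian by Lemma \ref{flat}(b). So $m_k>f$. The coset space of $Y_kZ$ in $H$ then has rank $m_l+f<\rk z^H$.

If a product of two elements of $z^H$ lies in $Y_kb$ with $b\in Z$, then $d(b)$ has no involution, so $b$ has finite order. By saturation only finitely many $b$ occur. Hence the image of $p\mapsto Y_kp$ on $z^H$ also has rank less than $\rk z^H$. So a generic $p\in z^H$ inverts infinitely many elements of $Y_k$. Write $p=z^{yy'}$ as in Lemma \ref{axes}(a). Then $z^y=zy^2$ inverts the same elements. They are thus centralized by $y^2$, which is generic in $Y_l$. This is a contradiction. \eop

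\begin{proposition}\label{isoi}
Case (C) does not occur under hypothesis (i).
\end{proposition}

\proof All four groups $Y_k$ are nontrivial. Let $J$ be the centralizer in $C$ of a nontrivial subgroup of $Y_k$. It is $E$-invariant and does not contain $z$. We first observe:
\begin{itemize}
\item[$(*)$] Suppose that the intersections of $J$ with two of the three tori have infinite images in the same factor of $C/\gen z$. Then $J\zs$ projects isomorphically onto both factors and contains $U_k$, and $N_{J\zs}(U_k)$ is transitive on the other three groups $Y_l$.
\end{itemize}
Indeed, $J\zs$ maps onto one factor, say $C/M$. Then $J\cap L$ is normal in $L$, hence trivial. So $J\zs$ embeds in $C/L$, and maps onto it by Fact \ref{alg}(b). Its normalizer in $C$ is $J\zs\times\gen z$ and contains $E$. Hence $E\cap J\zs=U_k$, and $N_{J\zs}(U_k)$ induces $\Sym_3$ on $U_k$. This proves $(*)$.

Let $y$ be generic in $Y_1$, and suppose first that $C_C(y)$ is finite. Then $C(y)\zs$ is abelian, and by Lemma \ref{start} the groups $B_l=C_{Y_l}(Y_1)\zs$ are nontrivial. The group $X=C(B_2)$ contains $Y_1,Y_2,B_0,B_3$. It is normalized by an element of $N_C(E)$ inducing the transposition $(0\,3)$, and this element interchanges $T_{23}$ and $T_{20}$. If $X\cap T_{23}$ is infinite, $(*)$ shows that $X$ contains every $Y_l$, so $B_2$ is central in $G$. If it is finite, $B_3$ commutes with $Y_2$ by Lemma \ref{axes}(b), and with $Y_0$ by symmetry. Then $B_3$ is central in $G$. Both are impossible.

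So $S_1=C_C(y)\zs\ne1$. The three involutions of $U_1$ cannot all invert $S_1$, so it meets one of the three tori in an infinite group. The type of $y$ is invariant under $N_C(U_1)$, so $(*)$ applies. Now $S_1$ is determined up to finitely many choices by a definable isomorphism $K\to K'$. By Fact \ref{alg}(e) such an isomorphism is determined by its restriction to the algebraic elements. By saturation a definable family of them is therefore finite. So $S_1$ does not depend on the generic element $y$, and it centralizes $Y_1$.

We can now identify $C$ with $\SO_4(K)$ so that the conjugates $S_k$ of $S_1$ under $N_C(E)$ are the stabilizers of the basis vectors. Any subgroup of $C$ properly containing $S_k$ contains $z$. Hence $C_C(y')=S_k$ for all $1\ne y'\in Y_k$. The torus $R=S_1\cap S_2\cong K^*$ is central in $H_{12}$. Use bars for images in $H_{12}/R$. An element of $Y_k$ is the only element of $H_{12}^-$ in its coset of $R$ ($k=1,2$). So nontrivial elements of $\ol Y_1$ and $\ol Y_2$ have trivial centralizer in $\ol T_{12}\cong K^*$.

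By Lemma \ref{start}, some nontrivial element of $\ol Y_2$ centralizes $\ol Y_1$. Its connected centralizer is abelian, so $\ol N=\ol Y_1\ol Y_2=\ol H_{12}^{\,-}$ is an abelian normal subgroup. The fixed points in $\ol N$ of an element of $\ol T_{12}$ form an $E$-invariant subgroup, so $\ol T_{12}$ acts freely on $\ol N\setminus\{1\}$. By Zilber's field theorem a $\ol T_{12}$-minimal subgroup $A\le\ol N$ is the additive group of a definable field of rank at least $f$.

Every definable homomorphism $A\to R$ is trivial. In positive characteristic its image is connected and of bounded exponent. In characteristic 0 a nontrivial one would be injective, hence bijective by rank, although $R$ has torsion. Applying this to commutator maps, we see that the preimage of $A$ centralizes $Y_1$ and $Y_2$. So does the preimage of $\gen{A^E}$, a group which meets $\ol Y_1$ or $\ol Y_2$ nontrivially. We may thus assume that some $1\ne y'\in Y_2$ centralizes $Y_1$. As it also centralizes $S_2$, it centralizes every $Y_l$. This contradicts $Z(G)=1$. \eop

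\begin{proposition}\label{isoii}
Case (C) does not occur under hypothesis (ii).
\end{proposition}

\proof For $\{k,l,m\}=\{1,2,3\}$ write $T_{0k}=T_{lm}=T_k\times Z$, where $T_1,T_2,T_3$ are orthogonal tori of $L$. If $X$ is $E$-invariant and $z\notin X$, then $(X\cap T_{lm})\zs\le T_k$. For $k\ge1$, the centralizer of a nontrivial subgroup of $Y_k$ does not contain $U_0$, and so does not contain $L$. It therefore meets at most one of $T_1,T_2,T_3$ in an infinite group. In particular, by symmetry, a generic element of $Y_k$ has finite centralizer in $T_l$ and in $T_m$.

Suppose that $Y_1,Y_2,Y_3$ do not commute. By Lemma \ref{axes}(b), a centralizer as above which contains $Y_l$ and $Y_m$ meets $T_k$ in an infinite group. Hence no nontrivial subgroup of $Y_k$ ($k\ge1$) centralizes all of $Y_1,Y_2,Y_3$. By Lemma \ref{start} the groups $B_{kl}=C_{Y_k}(Y_l)\zs$ are nontrivial for distinct $k,l\ge1$.

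If $B_{12}$ and $B_{32}$ commute, then $C(B_{32})$ contains $Y_2$, $Y_3$ and $B_{12}$. It meets $T_1$ in an infinite group, and so meets $T_2$ in a finite one. By Lemma \ref{axes}(b), $B_{12}$ centralizes $Y_3$, a contradiction. If they do not commute, then $\gen{B_{12},B_{32}}$ meets $T_2$ in an infinite group $R$, which centralizes $Y_2$ and $B_{31}$. Both of these groups lie in $X=C(R,v_{23})\zs$, and $C_X(z)=Z$. By Lemma \ref{flat}(c), $B_{31}$ centralizes $Y_2$, again a contradiction.

So $Y=Y_1Y_2Y_3$ is abelian. Since $G$ is not, $Y_0$ and $Y$ are nontrivial. The group $C_{Y_1}(Y_0)$ is central in $G$, hence trivial. By Lemma \ref{start}, a generic element of $Y_0$ has infinite centralizer in $T_1$, and by symmetry also in $T_2$. Thus $L$ centralizes $Y_0$.

The group $A=C(Y_2Y_3)\zs$ meets each of the three tori in a finite group, so $A\cap C$ is finite. Hence $z$ inverts $A$. Then $A\cap Y_0$ is central in $G$, and $A=Y$. Since $T_1$ normalizes $Y_2Y_3=H_{23}^-$, it normalizes $Y$. By symmetry $L$ normalizes $Y$. In particular $T_1$ normalizes $Y_1=C_Y(v_{01})$. An involution of $U_0$ inverts both $T_1$ and $Y_1$, so these groups commute, and $T_1$ is central in $H_{01}$.

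Lemma \ref{flat}(c), applied to $H_{01}/T_1$, now gives $[Y_0,Y_1]\le T_1$, and similarly for $Y_2$ and $Y_3$. For $y\in Y_0$ the group $Y^y$ is therefore an abelian subgroup of $YL$ normalized by $L$. Its image in the simple group $YL/Y$ is trivial. So $Y_0$ normalizes $Y$, and $Y$ is normal in $G$, a contradiction. \eop

\noindent{\it Proof of Theorem \ref{main}.} Propositions \ref{isoi} and \ref{isoii} exclude case (C) of Lemma \ref{cases}. In case (A), $G\cong\G_2(K)$ by Theorem \ref{thmA}. In case (B), $G\cong\PSp_4(K)$ by Theorem \ref{thmB}. \eop

\end{document}
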